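\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\def\T{{\mathcal T}}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\av{{\bf a}}
\def\eps{\epsilon}
\def\no{\noindent}
\title{Random regular triangle-free graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we study a uniformly random $d$-regular triangle-free graph on an odd number $n$ of vertices. At least $d/2$ edges must be deleted from such a graph to make it bipartite. DeCamillis and Gao conjectured that the threshold for $d/2$ deletions to suffice is $d=\frac{\sqrt3}{2}\sqrt{n\log n}$, which is their threshold for bipartiteness when $n$ is even. We disprove this conjecture and show that (i) there is a sharp threshold at the smaller value $\frac{\sqrt{10}}{4}\sqrt{n\log n}$, and $d/2$ deletions suffice from there up to $d=n^{3/4}/\log n$; (ii) just above the threshold the deleted edges almost form a matching, but at $d=\sqrt{n\log n}$ they condense onto one vertex; (iii) infinitely many further transitions follow, in which this vertex is replaced by $2,3,4,\ldots$ vertices with almost identical neighbourhoods. We estimate the number of graphs in each phase. We also disprove a second conjecture of DeCamillis and Gao, on nearly regular degree sequences.
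\end{abstract}

\section{Introduction}

For positive integers $n$ and $d$, let $\T=\T(n,d)$ be the set of $d$-regular triangle-free graphs on $[n]=\{1,\ldots,n\}$. How far from bipartite is a typical member of $\T$? We measure this by $\tau(G)$, the least number of edges whose deletion makes $G$ bipartite.

Without the condition on the degrees, the question has a long history. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost all triangle-free graphs are bipartite. Pr\"omel and Steger~\cite{PS} began the study of those with a given number $m$ of edges, and {\L}uczak~\cite{L} showed that typically $\tau=o(m)$ once $m/n^{3/2}\to\infty$. Osthus, Pr\"omel and Taraz~\cite{OPT} found the sharp threshold $m=\frac{\sqrt3}{4}n^{3/2}\sqrt{\log n}$ for $\tau=0$. Their theorem was extended to cliques by Balogh, Morris, Samotij and Warnke~\cite{BMSW}, and Jenssen, Perkins and Potukuchi~\cite{JPP} described the graphs in a range below the threshold.

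The regular case was taken up recently by DeCamillis and Gao~\cite{DG}. For even $n$, they proved that bipartiteness has a sharp threshold at $d=\frac{\sqrt3}{2}\sqrt{n\log n}$, the same density as in~\cite{OPT}. For odd $n$, every $d$-regular graph has $\tau\ge d/2$, and they conjectured that the event $\tau=d/2$ has that same threshold. They also conjectured that their theorem extends to all nearly regular degree sequences having a bipartite realisation.

We show that both conjectures are false, and we find the true threshold for odd $n$. The $d/2$ edges forced by parity make further edges inside the two sides less likely, and this lowers the threshold. Moreover, the most likely arrangement of the forced edges changes infinitely often as $d/\sqrt{n\log n}$ grows.

The forced edges are also the main difficulty. For even $n$, one can compare $\T$ with the bipartite regular graphs, whose number is known asymptotically. No such formula is available for the graphs with $\tau=d/2$. Our estimates of their number carry an error factor $n^{o(d)}$, whereas the threshold is decided by ratios that are powers of $n$. We therefore work in two stages. We first count roughly, to find the approximate structure. We then remove the surplus edges by switchings that preserve the constraints imposed by the other $d/2$ edges, so that the probability of those constraints never has to be evaluated accurately.

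\section{Main results}

Except in Theorem~\ref{t:irregular}, $n$ is odd and $d$ is even. Asymptotics are for $n\to\infty$, and a.a.s.\ means with probability tending to 1. Put
\[
m=nd/2,\qquad p=2d/n=d^2/m,\qquad \mu=pd,\qquad \kappa=\mu/\log n .
\]
A {\em cut} is a partition $\Pi=(A,B)$ of $[n]$ with $|A|>|B|$. The edges of $G\in\T$ inside $A$ or inside $B$ are its {\em defects}. They form the {\em defect graph} $T$, and the cut is {\em maximum} if it has $\tau(G)$ defects. Summing degrees over each side gives
\begin{equation}\label{balance}
e(A)-e(B)=(|A|-|B|)d/2 .
\end{equation}
So there are at least $d/2$ defects, with equality exactly when $|A|=|B|+1$ and $e(B)=0$.

Our first theorem locates the threshold.

\begin{thm}\label{t:threshold}
Fix $\eps>0$, let $d^*=\frac{\sqrt{10}}{4}\sqrt{n\log n}$, and let $G$ be uniformly distributed in $\T$. Then
\[
\pr\big(\tau(G)=d/2\big)\to
\begin{cases}
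0&\mbox{if } 4\le d\le(1-\eps)d^*,\\
1&\mbox{if } (1+\eps)d^*\le d\le n^{3/4}/\log n .
\end{cases}
\]
\end{thm}

\no{\bf Remarks}.

\no(i) Since $\sqrt{10}/4\approx0.791$ and $\sqrt3/2\approx0.866$, this disproves the first conjecture.

\no(ii) Some upper bound on $d$ is needed. If there are $d/2$ defects, then the ends of any one of them have disjoint neighbourhoods in $B$, of total size at least $2d-(d/2+1)$. This forces $d\le(n+1)/3$. On the other hand, subgraphs of a blown-up 5-cycle show that $\T$ can be non-empty up to $d=2n/5$. We leave the range $n^{3/4}/\log n<d\le(n+1)/3$ open.
\medskip

Next we describe the defects. A cut has {\em type} 0 if all but $o(d)$ of its defects are isolated edges of $T$. For fixed $r\ge1$, it has {\em type} $r$ if there are $r$ vertices such that each is incident with $(1+o(1))d/(2r)$ defects, only $o(d)$ defects avoid all of them, and their neighbourhoods in $G$ differ pairwise in $o(d)$ vertices.

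\begin{thm}\label{t:phases}
Put $c_{-1}=\sqrt{10}/4$, $c_0=1$, and $c_r=r(r+1)/\sqrt{2r^2-1}$ for $r\ge1$. Fix $r\ge0$ and $c\in(c_{r-1},c_r)$, and let $d\sim c\sqrt{n\log n}$. Then a.a.s.\ every maximum cut of a uniformly random $G\in\T$ has exactly $d/2$ defects and has type $r$.
\end{thm}

The second conjecture in~\cite{DG} concerns sequences with a bipartite realisation whose entries are within $d^{1/2+\delta}$ of their mean $d$, for a small constant $\delta>0$. It predicts that a random triangle-free realisation is a.a.s.\ bipartite when $(1+\eps)\frac{\sqrt3}{2}\sqrt{n\log n}\le d\le(1/2-\eps)n$. This fails even when the degrees differ by at most 3.

\begin{thm}\label{t:irregular}
Let $n$ be even, and let $d=3i+1$ satisfy $\sqrt n\le d=o(n)$. Consider the sequence of length $n$ with $2i$ entries $d-3$, one entry $d-2$, and all other entries $d$. For large $n$ it has a bipartite realisation, but the proportion of its triangle-free realisations that are bipartite is at most $2^{-2d/3+o(d)}$.
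\end{thm}

We now state the general result behind Theorem~\ref{t:phases} and the second half of Theorem~\ref{t:threshold}. Let $\nu=(n-1)/2$, and let $R$ be the number of $d$-regular bipartite graphs with two given sides of size $\nu$. For $d=\Omega(\sqrt n)$ and $d=o(n)$, Liebenau and Wormald~\cite{LW} proved that
\begin{equation}\label{R}
R\sim e^{-1/2}\binom{\nu}{d}^{2\nu}\binom{\nu^2}{\nu d}^{-1}.
\end{equation}
Define
\[
f_0(x)=\frac{x-1}{2},\qquad f_r(x)=\frac{(2r-1)x}{4r^2}+\frac{r-1}{2}\quad(r\ge1),\qquad f(x)=\min_{r\ge0}f_r(x).
\]

\begin{thm}\label{t:general}
Suppose that $d\le n^{3/4}/\log n$ and $\kappa\to\kappa_0\in(5/4,\infty]$. Let $G$ be uniformly distributed in $\T$.
\begin{enumerate}
\item[(a)] A.a.s.\ $\tau(G)=d/2$.
\item[(b)] If $\kappa_0<\infty$, then $|\T|=2^nR\,n^{(1/4-f(\kappa_0)+o(1))d}$, and a.a.s.\ every maximum cut of $G$ has type $r$ for some $r$ with $f_r(\kappa_0)=f(\kappa_0)$.
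\end{enumerate}
\end{thm}

We end this section with an informal explanation of the constants, which is not used in the proofs. Two vertices on the same side have no common neighbour with probability about $e^{-\mu}$. So the possible defects on one side have total weight $\lambda\approx n^2pe^{-\mu}\approx n^{3/2-\kappa}$. Having $k$ defects in $B$ and $d/2+k$ in $A$ then has weight $\lambda^{d/2+2k}/(k!\,(d/2+k)!)$. The term $k=0$ dominates when $\lambda^2=o(d)$, which corresponds to $\kappa>5/4$. In $f_r$, the first term is the cost of having no edges inside the common neighbourhood of the $r$ exceptional vertices. The second is the cost of making their neighbourhoods agree.

\section{Proof of Theorem~\ref{t:general}}

For a graph $J$, we write $|J|$ for its number of edges, $V(J)$ for its set of non-isolated vertices, $d_J$ for its degree sequence and $\Delta(J)$ for its maximum degree. Lemmas~\ref{l:ratio}--\ref{l:lower} need only $d=\Omega(\sqrt n)$ and $d=o(n)$. The parity of $n$ and $d$ plays no role in Lemmas~\ref{l:ratio}, \ref{l:tame} and~\ref{l:compare}.

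\subsection{Switchings for bipartite graphs}

Let $A$ and $B$ be disjoint sets. By a {\em sequence} we mean an integer vector $\av$ indexed by $A\cup B$, with entries in $[0,d]$, whose sums over $A$ and $B$ have a common value $M$, its {\em total}. A pair of vertices on the same side is {\em open} in a bipartite graph $H$ if they have no common neighbour in $H$. Note that $T\cup H$ is triangle-free if and only if $T$ is triangle-free and all its edges are open in $H$.

Let $U$ be a graph whose edges lie inside the sides, and let $K$ be a set of pairs between the sides, called {\em holes}. Let $\Omega(\av;U,K)$ be the set of bipartite graphs with degree sequence $\av$ that contain no hole and in which every edge of $U$ is open. Put
\[
N(\av;U,K)=|\Omega(\av;U,K)|,\qquad Q(\av;U,K)=N(\av;U,K)\,\frac{\prod_v a_v!}{M!}.
\]
We omit $U$ and $K$ when they are empty. Vertices of degree 0 affect neither quantity. Our first lemma uses switchings of the kind introduced by McKay~\cite{M}; see also~\cite{LMT} for the case of empty $U$.

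\begin{lemma}\label{l:ratio}
Suppose that $\theta=d(\Delta(K)+d\Delta(U)+d)/M$ is less than a sufficiently small absolute constant.
\begin{enumerate}
\item[(a)] If the sequence $\av^+$ is obtained from $\av$ by adding 1 at $u\in A$ and at $v\in B$, then
\[
a^+_ua^+_v\,N(\av^+;U,K)=(1+O(\theta))\,M\,N(\av;U,K).
\]
\item[(b)] If $\av'$ is a sequence with $\|\av-\av'\|_1\le M/2$, then
\[
Q(\av';U,K)=Q(\av;U,K)\exp\big(O(\theta\|\av-\av'\|_1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ have maximum degree at most $d$ and satisfy the constraints given by $U$ and $K$. For $x$ and $y$ on opposite sides, call $xy$ {\em blocked} if it lies in $H\cup K$, or if one of its ends is adjacent in $H$ to a $U$-neighbour of the other. Each vertex is in at most $\Delta(K)+d+2d\Delta(U)$ blocked pairs.

An {\em insertion} at $(x_0,y_0)\in A\times B$ takes an edge $xy$ of $H$, with $x\in A$, such that neither $x_0y$ nor $xy_0$ is blocked, and replaces it by these two pairs. All but $O(\theta M)$ edges of $H$ can be used. The two new edges are disjoint, so the constraints still hold afterwards.

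Each graph with sequence $\av$ admits $(1-O(\theta))M$ insertions at $(u,v)$, and each graph with sequence $\av^+$ arises at most $a_u^+a_v^+$ times. This gives the lower bound in (a).

Conversely, take a graph with sequence $\av^+$, an edge $uv'$ and an edge $u'v$. At most $N(\av;U,K)$ of these triples have the two edges equal. For any other triple, delete the two edges and perform an insertion at $(u',v')$. This can be done in $(1-O(\theta))M$ ways, and gives a graph with sequence $\av$. The operation is determined by its result and the two new edges, so each result arises at most $M^2$ times. This gives the upper bound.

By (a), such a step changes $Q$ by a factor $1+O(\theta)$. We can pass from $\av$ down to a sequence below both $\av$ and $\av'$, and then up to $\av'$, in $O(\|\av-\av'\|_1)$ steps, with all totals at least $M/2$. This proves (b).
\end{proof}

Call $(\av,U,K)$ {\em $\theta$-tame} if $p\le\theta$, $M\ge(1-\theta)m$, $\Delta(U)\le\theta/p$ and $\Delta(K)\le\theta n$.

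\begin{lemma}\label{l:tame}
Let $(\av,U,K)$ be $\theta$-tame, where $\theta$ is sufficiently small.
\begin{enumerate}
\item[(a)] The proportion of $\Omega(\av;U,K)$ containing a given graph $F$ with $|F|\le\theta m$ is at most $((1+O(\theta))p)^{|F|}$.
\item[(b)] If $U'\supseteq U$, $K'\supseteq K$ and $(\av,U',K')$ is $\theta$-tame, then
\[
N(\av;U',K')\ge N(\av;U,K)\exp\big(-(1+O(\theta))(\mu|U'\setminus U|+p|K'\setminus K|)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At most $N(\av-d_F;U,K)$ of the graphs contain $F$, so (a) follows from $|F|$ applications of Lemma~\ref{l:ratio}(a).

For (b), add the constraints one at a time. By (a), a new hole retains a proportion at least $1-(1+O(\theta))p$ of the graphs. For a new edge $uv$ of $U$, condition on the neighbourhood $W$ of $u$ and delete $u$. The old edges of $U$ at $u$ become holes between their other ends and $W$, and the resulting triple is $O(\theta)$-tame. The pair $uv$ is open exactly when the at most $d$ further holes in $\{v\}\times W$ are avoided.
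\end{proof}

Our counts will be expressed in terms of
\[
\Lambda_0=\frac{R\,m!}{(m-d/2)!\,d!}=R\,p^{-d/2}e^{O(d)},\qquad \Lambda=\binom{n}{\nu}\Lambda_0 .
\]
The number of cuts is at most $n\binom n\nu$. We write $[d]_j=d(d-1)\cdots(d-j+1)$.

\begin{lemma}\label{l:base}
Let $J$ be a graph on $[n]$ with $|J|\le m/10$ such that $d-d_J$ is a sequence for the cut $(A,B)$. Then
\[
N(d-d_J)=\Lambda_0\,p^{|J|}\exp\big(O(p|J|+|J|^2/m)\big)\prod_v\frac{[d]_{d_J(v)}}{d^{\,d_J(v)}},
\]
and the product lies between $e^{-2|J|}$ and 1.
\end{lemma}

\begin{proof}
The hypothesis gives $d(|A|-|B|)\le2|J|$. So, after adding vertices of degree 0, the sequence $d-d_J$ is within distance $4|J|$ of the sequence counted by $R$. Apply Lemma~\ref{l:ratio}(b) with $\theta=O(p)$, and use $m!/(m-|J|)!=m^{|J|}e^{O(|J|^2/m)}$. The last claim holds because $(d/e)^j\le[d]_j\le d^j$.
\end{proof}

\subsection{Comparison with independent edges}

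For upper bounds we use the edge-by-edge coupling of Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite{DFRS}, which builds on work of Kim and Vu~\cite{KV} and was adapted to bipartite graphs in~\cite{KRRS}. An additive error would be too large for our purposes. However, the coupling is likely to succeed given any value of the final graph, so the error can be made multiplicative.

\begin{lemma}\label{l:compare}
Fix $0<\eta<1/100$ and let $n$ be large. Let $A\cup B=[n]$, let $\av$ have total $M\in[m/2,m]$, and let $H$ be uniformly distributed in $\Omega(\av)$. Let $V'$ contain at least $(1-\eta)n/2$ vertices of each side, all with $a_v\ge(1-\eta)d$. Let $\Gamma$ contain each pair between $A\cap V'$ and $B\cap V'$ independently with probability $(1-8\eta)p$.
\begin{enumerate}
\item[(a)] For every decreasing property $\mathcal D$, we have $\pr(H[V']\in\mathcal D)\le2\pr(\Gamma\in\mathcal D)$.
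\item[(b)] Suppose that $U$ and $K$ lie within $V'$, that $\Delta(U)\le\eta/p$, and that each vertex of $V(U)$ is in at most $\eta n$ holes. Then
\[
\pr(U\mbox{ is open in }\Gamma,\ \Gamma\cap K=\emptyset)\le\exp\big(-(1-25\eta)(\mu|U|+p|K|)\big).
\]
\item[(c)] If $|V'|=n-O(1)$, then with probability $1-e^{-\Omega(d^2)}$, more than $2d$ edges of $H$ leave every set of between $d$ and $n/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the edges of $H$ uniformly at random, and let $H_i$ consist of the first $i$ of them. Call $H_i$ {\em steady} if
\[
a_v-d_{H_i}(v)\ge(1-2\eta)(1-i/M)d\qquad\mbox{for all }v\in V'.
\]
Given any value of $H$, hypergeometric tail bounds show that with probability $1-o(1)$ every $H_i$ with $i\le(1-\eta)M$ is steady.

Condition on the first $i\le(1-\eta)M$ edges, and suppose that $H_i$ is steady. Let $uv\notin H_i$ be a pair between $A\cap V'$ and $B\cap V'$. By Lemma~\ref{l:ratio}(a) with holes $H_i\cup\{uv\}$, the conditional odds that $uv\in H$ are
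\[
(1+o(1))\frac{(a_u-d_{H_i}(u))(a_v-d_{H_i}(v))}{M-i}=o(1).
\]
So $uv$ is the next edge with probability at least $\rho=(1-5\eta)d^2/M^2$.

There are at most $(M/((1-\eta)d))^2\le1/\rho$ pairs between $A\cap V'$ and $B\cap V'$. We may therefore make independent draws, each equal to any one of these pairs with probability $\rho$, and otherwise blank. Couple them with the edges of $H$ as follows. If $i\le(1-\eta)M$, $H_i$ is steady, and draw $i+1$ is a pair outside $H_i$, take this pair as the next edge. Otherwise, choose the next edge so as to complete its correct conditional distribution.

Let $X$ be an independent Poisson variable with mean $(1-2\eta)M$. The first $X$ draws include each pair independently with probability at least $(1-8\eta)p$, so we may take $\Gamma$ to be contained in them. Given $H$, with probability at least $1/2$ we have $X\le(1-\eta)M$ and all the relevant $H_i$ are steady. In that case $\Gamma\subseteq H[V']$. This proves (a).

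For (b), the holes are avoided with probability at most $e^{-(1-8\eta)p|K|}$. Independently, consider the paths of length 2 that use no hole and join the ends of an edge of $U$. The expected number present in $\Gamma$ is
\[
\lambda\ge(1-5\eta)(1-8\eta)^2\mu|U|.
\]
Each such path shares an edge with at most $4\Delta(U)$ others. By Janson's inequality~\cite{JLR}, none is present with probability at most $\exp(-\lambda+2\eta\lambda)$, and (b) follows.

For (c), a set of $s$ vertices with $d\le s\le n/2$ contains exactly one end of at least $sn/5$ potential edges of $\Gamma$. The probability that at most $2d$ of them are present is $e^{-\Omega(sd)}$. Sum over the at most $n^s$ sets of each size, and apply (a).
\end{proof}

When the hypotheses of (b) hold for every fixed $\eta$, parts (a) and (b) give
\begin{equation}\label{janson}
N(\av;U,K)\le2N(\av)\exp\big(-(1-o(1))(\mu|U|+p|K|)\big).
\end{equation}

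\subsection{Bounding $|\T|$ from below}

Let $P_j$ be the number of pairs $(G,\Pi)$ with $G\in\T$, $|A|=|B|+1$ and $e(B)=j$. Such a pair has $d/2+2j$ defects.

\begin{lemma}\label{l:cuts}
For $j\in\{0,1\}$ we have $P_j\le3|\T|+\Lambda e^{-\Omega(d^2)}$.
\end{lemma}

\begin{proof}
Given $\Pi$, there are $n^{O(d)}$ choices of $T$, and in each of them only $O(1)$ vertices have degree above $\eta d$. By Lemmas~\ref{l:base} and~\ref{l:compare}(c), at most $\Lambda e^{-\Omega(d^2)}$ pairs fail the expansion property in Lemma~\ref{l:compare}(c).

Suppose that $G$ has this property, and has two cuts with at most $d/2+2$ defects each. They differ by moving a set $S$ of at most $n/2$ vertices. Each edge leaving $S$ is a defect of one of the cuts, so there are at most $d+4$ such edges. Hence $|S|<d$. By Mantel's theorem, at least $|S|(d-|S|/2)$ edges leave $S$, so $S$ is a single vertex. This vertex meets at least $d/2-2$ defects of the first cut, and at most two vertices do so. Thus $G$ has at most three such cuts.
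\end{proof}

\begin{lemma}\label{l:lower}
We have $P_0\ge\Lambda n^{d/2}\exp(-(1+o(1))\mu d/2-O(d))$. Also, for $1\le r\le d/2$ and $b=\lceil d/(2r)\rceil$,
\[
P_0\ge\Lambda\,p^{(r-1)d}\exp\big(-(1+o(1))pb(d-b+1)-O(rd)\big).
\]
\end{lemma}

\begin{proof}
Fix a cut with $|A|=|B|+1$. There are $(n^2/d)^{d/2}e^{O(d)}$ matchings of size $d/2$ in $A$. Applying Lemmas~\ref{l:base} and~\ref{l:tame}(b) to each gives the first bound.

For the second, fix a set $Y$ of $r$ vertices in $A$. Choose $S\subseteq A\setminus Y$ of size $b$ and $W\subseteq B$ of size $d-b+1$, in at least $p^{-d}e^{-O(d)}$ ways. Join each vertex of $Y$ to $b$ or $b-1$ vertices of $S$, using $d/2$ edges in all, and bring its degree up to $d$ with edges to $W$. The resulting graph $J$ has $rd$ edges, and arises from at most $n$ choices of $(S,W)$. Its union with any member of $\Omega(d-d_J;\emptyset,S\times W)$ lies in $\T$. The same two lemmas now give the bound.
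\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{t:general}. Put $L=d\sqrt\kappa\log n$, so that $L=o(d^2)$. The upper bound on $d$ gives
\begin{equation}\label{sizes}
L/\mu=d/\sqrt\kappa,\qquad L/d=\mu/\sqrt\kappa=o(1/p),\qquad (L/d)^2=o(d).
\end{equation}
Taking $r=\lceil\sqrt\kappa\,\rceil$ in Lemma~\ref{l:lower}, and then using Lemma~\ref{l:cuts}, we get
\begin{equation}\label{lower}
4|\T|\ge P_0\ge\Lambda e^{-O(L)}.
\end{equation}
If $\kappa_0<\infty$, then $p=n^{-1/2+o(1)}$, and the best of the bounds in Lemma~\ref{l:lower} gives
\begin{equation}\label{lower2}
|\T|\ge\Lambda\,n^{-(f(\kappa_0)+o(1))d}.
\end{equation}

\subsection{Bounding the defect graph}

We begin with a version of {\L}uczak's theorem~\cite{L}, proved by the container argument of~\cite{BMS}.

\begin{lemma}\label{l:container}
For every fixed $\delta>0$, a.a.s.\ $\tau(G)\le\delta m$.
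\end{lemma}

\begin{proof}
The container theorem~\cite{BMS,ST} states the following for each fixed $\zeta>0$. Every triangle-free graph $G$ on $[n]$ has a subgraph $G_0$ with $O(n^{3/2})$ edges such that $G\subseteq C(G_0)$, where the graph $C(G_0)$ depends only on $G_0$ and has at most $\zeta n^3$ triangles. By the triangle removal lemma and the stability theorem, we may choose $\zeta$ and $\sigma>0$ so that each $C(G_0)$ either has at most $(1/4-\sigma)n^2$ edges, or has a cut with at most $\delta n^2/100$ edges inside the sides.

Give each graph $F$ the weight $p^{|F|}$, and recall that $pn^2/4=m$. The graphs $G_0$ have total weight $e^{o(m)}$, since $n^{3/2}=o(m)$. Given $G_0$, consider the possible $G\setminus G_0$ with $\tau(G)>\delta m$. Their total weight is at most $e^{(1-4\sigma)m}$ in the first case, and at most $e^m\sum_{j\ge\delta m/2}(\delta m/25)^j/j!$ in the second. So at most $(e/p)^me^{-\Omega(m)}$ members of $\T$ have $\tau>\delta m$. By \eqref{R} and \eqref{lower}, $|\T|\ge(e/p)^me^{-o(m)}$.
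\end{proof}

In the next proof, the use of a maximal subgraph of bounded degree, with separate treatment of the vertices of high defect degree, follows~\cite{BMSW}. The neighbourhoods of those vertices are counted by the method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{l:rough}
Fix a sufficiently small $\eta>0$. A.a.s., for every maximum cut there is a vertex set $Y$ with
\[
|Y|=O(L/d),\qquad \Delta(T-Y)\le\eta/p,\qquad |T-Y|=O(L/\mu).
\]
If $\kappa_0=\infty$, then a.a.s.\ every maximum cut also has $|V(T)|=O(L/\mu)$.
\end{lemma}

\begin{proof}
After $\eta$, choose positive constants $\xi$, $1/C$, $\alpha$ and $\delta$ in this order, each sufficiently small. We count pairs $(G,\Pi)$ with $\Pi$ maximum. These have $\Delta(T)\le d/2$. By Lemma~\ref{l:container} we may assume $|T|\le\delta m$, and then $|A|-|B|\le\delta n$ by \eqref{balance}.

Let $Y_1$ be the set of vertices with $T$-degree at least $\xi d$, and put $k=|Y_1|\le\delta n/\xi$. Let $Y_2$ consist of $Y_1$ and all vertices with at least $\eta d/2$ neighbours in $Y_1$, so that $|Y_2|\le3k/\eta$. Let $U$ be a maximal subgraph of $T-Y_2$ with $\Delta(U)\le\eta/p$, and put $u=|U|$. Let $J$ consist of $T$ and all edges of $G$ at $Y_1$, so that $|J|\le3\delta m/\xi$.

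Fix $\Pi$, $Y_1$, $Y_2$ and $u$. Every vertex of $V'=[n]\setminus Y_2$ has $J$-degree at most $\eta d$. By Lemmas~\ref{l:base} and~\ref{l:compare}(a), the number of corresponding graphs $G$ is at most
\begin{equation}\label{sumJ}
2\Lambda_0\,\ex\sum_J(2p)^{|J|},
\end{equation}
where the sum is over the possible $J$ for which $J\cup\Gamma$ is triangle-free. We give each edge the weight $2p$, and bound the sum in parts.

Call $\Gamma$ {\em good} if any $A'\subseteq A\cap V'$ and $B'\subseteq B\cap V'$ of size at least $\alpha n$ are joined by at least $p|A'||B'|/2$ edges. This fails with probability $e^{-\Omega(\alpha^2m)}$. All graphs with at most $3\delta m/\xi$ edges have total weight $\exp(O((\delta/\xi)\log(\xi/\delta)m))$. So graphs $\Gamma$ that are not good contribute $\Lambda_0e^{-\Omega(m)}$ to \eqref{sumJ}.
\smallskip

\no{\em Edges meeting $Y_2$.} Suppose that $\Gamma$ is good and $k\ge1$. Consider sets $S\subseteq A\cap V'$ and $W\subseteq B\cap V'$, of sizes $s,w\ge\xi d/2$, with no edge of $\Gamma$ between them. List the vertices of $S$, and let $B_i$ be the set of vertices in $B\cap V'$ adjacent to none of the first $i$.

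While $|B_i|\ge\alpha n$, all but fewer than $\alpha n$ choices of the next vertex remove at least $\alpha d$ vertices from $B_i$. Such a removal can occur only $n/(\alpha d)=o(d)$ times. Hence either $W$ lies in the set $B_s$ of size less than $\alpha n$, or at least $s/2$ vertices of the list were chosen from sets of size less than $\alpha n$. So the ways of joining a given vertex to such a pair $(S,W)$ have total weight at most
\[
\sum_{s,w\ge\xi d/2}\frac{(4d)^{s+w}}{s!\,w!}\big(\alpha^w+2^s\alpha^{s/2}\big)\le2e^{12d}\alpha^{\xi d/4}\le e^{-Cd}.
\]

Let $J_1$ be the set of edges of $J$ with one end in $Y_1$ and the other in $Y_2$. The choices of $J_1$ with $|J_1|\ge\xi dk/8$ have total weight at most
\[
\sum_{j\ge\xi dk/8}(2pk|Y_2|)^j/j!\le e^{-Cdk},
\]
because $\delta$ is small. If $|J_1|<\xi dk/8$, then at least $k/2$ vertices of $Y_1$ have at least $\xi d/2$ neighbours in each of $A\cap V'$ and $B\cap V'$, and the preceding bound applies to each of them. With no restriction at all, the sets of edges meeting $Y_2$ have total weight at most $(1+2p)^{n|Y_2|}\le e^{12dk/\eta}$. So these edges contribute a factor at most
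\[
e^{12dk/\eta}\big(e^{-Cdk}+2^ke^{-Cdk/2}\big)\le e^{-dk},
\]
uniformly over good $\Gamma$. The bound $e^{-dk}$ also holds when $k=0$.
\smallskip

\no{\em Edges avoiding $Y_2$.} The choices of $U$ have total weight at most
\[
(2nd)^u/u!\le e^{2d}n^u\le e^{2d+4\mu u/5}.
\]
At most $3pu/\eta$ vertices have $U$-degree $\lfloor\eta/p\rfloor$; call them {\em full}. Every edge of $T-Y_2$ outside $U$ meets a full vertex, and each full vertex meets at most $\xi d$ such edges. So these edges contribute a factor at most $(4e/\xi)^{3\xi\mu u/\eta}\le e^{\eta\mu u}$. Finally, $U$ is open in $\Gamma$ with probability at most $e^{-(1-25\eta)\mu u}$.
\smallskip

There are $n^{O(k)}$ choices of $Y_1$ and $Y_2$. So the number of pairs $(G,\Pi)$ with given $k$ and $u$ is at most
\[
2n\Lambda\exp(2d-dk/2-\mu u/10)+\Lambda e^{-\Omega(m)}.
\]
By \eqref{lower}, a.a.s.\ $dk+\mu u=O(L)$. The first assertion follows, with $Y$ consisting of $Y_2$ and the full vertices.

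Now let $\kappa_0=\infty$. There are $e^{O(L)}$ choices of $Y$ and $T-Y$. Suppose that $z$ vertices outside $Y$ have a $T$-neighbour in $Y$. By \eqref{sizes}, the choices of the defects at $Y$ have total weight at most
\[
n^z(1+2p)^{|Y|(|Y|+z)}\le n^ze^{|Y|+z}.
\]
Given $T$, take $H$ uniformly in $\Omega(d-d_T)$ and condition on its edges at $Y$. Every vertex outside $Y$ has $(1-o(1))d$ edges still to be chosen. If $T\cup H$ is triangle-free, each of the $z$ vertices avoids at least $d/2-|Y|$ specified vertices outside $Y$. This gives at least $(1/4-o(1))dz$ holes, which by \eqref{janson} are avoided with probability at most $2e^{-\mu z/5}$. Since $\log n=o(\mu)$, there are at most $\Lambda e^{O(L)-\mu z/6}$ such pairs $(G,\Pi)$. By \eqref{lower}, a.a.s.\ $z=O(L/\mu)$, and the second assertion follows.
\end{proof}

\subsection{Determining the type}

\begin{lemma}\label{l:type}
If $\kappa_0<\infty$, then Theorem~\ref{t:general}(b) holds, and a.a.s.\ $\tau(G)=(1+o(1))d/2$.
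\end{lemma}

\begin{proof}
By Lemma~\ref{l:rough}, we need only count pairs $(G,\Pi)$ with $\Pi$ maximum and $|T|\le d\log^2n$. Call a vertex {\em heavy} if its $T$-degree is at least $d/\log^2n$. Let $Y=\{y_1,\ldots,y_h\}$ now denote the set of heavy vertices, so that $h\le2\log^4n$. Write their $T$-degrees as $\beta_id$, where $1/2\ge\beta_1\ge\beta_2\ge\cdots$, and put $\beta_i=0$ for $i>h$.

Let $S_i$ and $W_i$ be the sets of neighbours of $y_i$ outside $Y$, on its own side and on the other side respectively. Suppose that $\sigma_id$ vertices of $S_i$ and $\omega_id$ vertices of $W_i$ are {\em old}, meaning that they lie in $\bigcup_{j<i}(S_j\cup W_j)$. Let $U=T-Y$ have $\gamma d$ edges and $(2\gamma-\rho)d$ non-isolated vertices. Define
\[
\psi_i=\frac{\sigma_i+\omega_i}{2}+\kappa_0\big(\beta_i(1-\beta_i)-\sigma_i\omega_i\big),\qquad
\Psi=(\kappa_0-1)\gamma+\frac\rho2+\sum_{i\le h}\psi_i .
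\]
As a function of $(\sigma_i,\omega_i)\in[0,\beta_i]\times[0,1-\beta_i]$, the quantity $\psi_i$ is affine in each variable, so it is minimised at a corner. Thus
\begin{equation}\label{corner}
\psi_i\ge\phi(\beta_i),\qquad\mbox{where }\ \phi(\beta)=\min\{\kappa_0\beta(1-\beta),1/2\}\ge\beta/2 .
\end{equation}
In particular $\Psi\ge x/4$, where $x=\gamma+\sum_i\beta_i\ge|T|/d\ge1/2$.
\smallskip

\no{\em Counting.} We claim that the number of pairs with given values of all these parameters is at most
\begin{equation}\label{rate}
\Lambda\,n^{-(1-o(1))\Psi d}.
\end{equation}
Let $J$ consist of $T$ and all edges at $Y$. Since $|J|\le d(\log n)^{O(1)}$, Lemma~\ref{l:base} gives
\[
N(d-d_J)\le\Lambda_0\,e^{o(d)}\,p^{\gamma d}\prod_{i\le h}s_i!\,(2/n)^{s_i},\qquad s_i=|S_i|+|W_i| .
\]
Here we used $d!/d^d\le s_i!/d^{s_i}$. There are $e^{o(d)}$ choices of $y_1,\ldots,y_h$ and the edges among them.

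Choose the pairs $(S_i,W_i)$ in turn. The factor $s_i!$ converts a choice of sets into a choice of an ordered list. Specify which positions of the list belong to $S_i$ and which are old, and then choose the vertices. There are at most $hd$ old vertices, and each side has at most $n/2+\log^2n$ vertices. As $\beta_i\ge1/\log^2n$, the sum of $s_i!(2/n)^{s_i}$ over the choices is at most
\[
2\binom{d}{\beta_id}\binom{d}{(\sigma_i+\omega_i)d}(hp)^{(\sigma_i+\omega_i)d}
\le n^{-(\sigma_i+\omega_i)d/2+o((\beta_i+\sigma_i+\omega_i)d)}.
\]
With $v=(2\gamma-\rho)d$, the sum of $p^{\gamma d}$ over the choices of $U$ is at most
\[
\binom nv\frac{(pv^2)^{\gamma d}}{(\gamma d)!}\le e^d(n/d)^v(4e\gamma\mu)^{\gamma d}\le n^{(\gamma-\rho/2)d+o(xd)}.
\]

In $G\setminus J$, the graph $U$ is open and the holes $K=\bigcup_iS_i\times W_i$ are avoided. A pair in $S_i\times W_i$ can belong to an earlier product only if both its ends are old. So
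\[
|K|\ge d^2\sum_i\big(\beta_i(1-\beta_i)-\sigma_i\omega_i\big)-h^2d .
\]
Outside $Y$ all $J$-degrees are $o(d)$. Also $\Delta(U)=o(1/p)$ and $\Delta(K)\le hd=o(n)$. Hence \eqref{janson} applies, and multiplying the estimates gives \eqref{rate}.

There are $e^{o(d)}$ choices of the parameters. Writing $f$ and $f_r$ for their values at $\kappa_0$, we conclude from \eqref{lower2} that a.a.s.\ every maximum cut has $\Psi\le f+o(1)$.
\smallskip

\no{\em Optimising.} Since $\sigma_1=\omega_1=0$, inequality \eqref{corner} gives $\Psi\ge\Phi({\bf z})+\rho/2$, where ${\bf z}=(\gamma,\beta_1,\beta_2,\ldots)$ and
\[
\Phi({\bf z})=(\kappa_0-1)\gamma+\kappa_0\beta_1(1-\beta_1)+\sum_{i\ge2}\phi(\beta_i).
\]
This function is concave, and is non-decreasing in each coordinate for $\beta_i\le1/2$. Let ${\bf z}_0=(1/2,0,0,\ldots)$. For $r\ge1$, let ${\bf z}_r$ have $\beta_1=\cdots=\beta_r=1/(2r)$ and all other coordinates 0. Then $\Phi({\bf z}_0)=f_0$, $\Phi({\bf z}_1)=f_1=\kappa_0/4$, and
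\[
\Phi({\bf z}_r)=\min\{f_r,\ \kappa_0(2r-1)/(4r)\}\ge\min\{f_r,3\kappa_0/8\}\qquad(r\ge2).
\]
So $\Phi({\bf z}_r)\ge f$, and the difference is bounded away from 0 except for the finitely many $r$ with $f_r=f$.

Put $\lambda=1/(2x)\le1$. Then $\lambda{\bf z}$ is the convex combination $\sum_r\pi_r{\bf z}_r$, where $\pi_0=2\lambda\gamma$ and $\pi_r=2r\lambda(\beta_r-\beta_{r+1})$. Let $D$ be the variance of the coordinate $\beta_1$ of ${\bf z}_r$ when $r$ has distribution $\pi$. Then
\begin{align*}
\Phi(\lambda{\bf z})&\ge\sum_r\pi_r\Phi({\bf z}_r)+\kappa_0D,\\
\Phi({\bf z})-\Phi(\lambda{\bf z})&\ge(\kappa_0-1)\gamma(1-\lambda)+\kappa_0\beta_1(1-\lambda)^2/2 .
\end{align*}
Thus $\Psi\ge f$ always. Together with \eqref{lower2}, \eqref{rate} and $\Lambda=2^nR\,n^{d/4+o(d)}$, this gives the formula for $|\T|$.

Suppose now that $\Psi\le f+o(1)$. The points ${\bf z}_r$ have distinct coordinates $\beta_1$, so the first inequality forces $\pi_r=1-o(1)$ for a single $r$ with $f_r=f$. The second then forces $\lambda=1-o(1)$. Hence $\|{\bf z}-{\bf z}_r\|_1=o(1)$ and $|T|=(1+o(1))d/2$.

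If $r=0$, then $\rho=o(1)$ shows that all but $o(d)$ defects are isolated. If $r=1$, there is nothing more to check. If $r\ge2$, then $f_r\le\kappa_0/4$ implies that $\kappa_0\beta(1-\beta)>1/2$ at $\beta=1/(2r)$. So the only minimising corner in \eqref{corner} is $(\beta_i,1-\beta_i)$, and $\sigma_i+\omega_i=1-o(1)$ for $2\le i\le r$. By induction on $i$, the neighbourhoods of $y_1,\ldots,y_r$ agree up to $o(d)$ vertices. In each case the cut has type $r$.
\end{proof}

\subsection{Switchings for surplus defects}

Let $g(\Pi,T)$ be the number of graphs in $\T$ whose defect graph for the cut $\Pi$ is $T$. We wish to delete defects until $d/2$ remain, and then restore the degrees. A vertex of large defect degree may have no unblocked pair, so insertions cannot be used there. Instead we give it new neighbours directly, and pay for the holes this creates.

The setting is as follows. Suppose that $g(\Pi,T)>0$ and $|V(T)|=o(n)$. Let $T_0\subseteq T$ consist of $d/2$ edges inside $A$, and put $E=T\setminus T_0$. Form $\Pi_0$ by moving the first $j=(|A|-|B|-1)/2$ vertices of $A\setminus V(T)$ to $B$. By \eqref{balance}, $jd\le|E|$.

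Let $Y_0\subseteq A\cap V(T)$ contain no edge of $E$, and suppose that $|Y_0|$ and $\Delta(T_0-Y_0)$ are at most $\theta/p$, where $\theta$ is sufficiently small. Let $\ell$ be the number of edges of $E$ avoiding $Y_0$. Let $x_1,\ldots,x_q$ be the vertices joined to $Y_0$ by $E$, and let $I_i$ be the set of $E$-neighbours of $x_i$ in $Y_0$. Suppose that each set $I_i$ has at most $b$ neighbours in $T_0$.

Finally, let $\mathcal H=\Omega(d-d_T;T_0,\emptyset)$, and let $\pi$ be the proportion of graphs in $\mathcal H$ in which $E$ is open.

\begin{lemma}\label{l:restore}
In this setting,
\[
g(\Pi,T)\le\pi\,e^{O(|E|)}\,p^{\ell+q}\exp\big((1+O(\theta)+o(1))pbq\big)\,g(\Pi_0,T_0).
\]
\end{lemma}

\begin{proof}
We have $g(\Pi,T)=\pi|\mathcal H|$. Classify the graphs in $\mathcal H$ by their set $F$ of edges at $Y_0$. Given $F$, the other edges form an arbitrary member of $\Omega(\av;U,K)$. Here $\av=d-d_T-d_F$, $U=T_0-Y_0$, and $K$ consists of the pairs $zw$ with $z\notin Y_0$ such that $zy\in T_0$ and $yw\in F$ for some $y\in Y_0$.

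Choose distinct vertices $w_1,\ldots,w_q\in B$ outside $V(T)\cup V(F)$. There are at least $(n/3)^q$ choices. Form $F'$ from $F$ by joining each $w_i$ to all of $I_i$. Every vertex of $Y_0$ has degree $d$ in $T_0\cup F'$. This graph is triangle-free, because $I_i$ lies in a neighbourhood in $T$ and so is independent in $T$. Define $\av'$ and $K'$ from $\Pi_0$, $T_0$ and $F'$ as above. Then $K'\supseteq K$ and $|K'\setminus K|\le bq$. All the triples involved are $(O(\theta)+o(1))$-tame.

To compare $\av$ with $\av'$, regard each moved vertex as two vertices, one on each side, which exchange the degrees $d$ and 0. Then $\|\av-\av'\|_1=O(|E|)$, and the total of $\av'$ exceeds that of $\av$ by $\ell$. Apart from the moved vertices, the entries on $V(T)\setminus Y_0$ rise by $|E|+\ell$ in all. The entries at the $w_i$, which start at $d$, fall by $|E|-\ell$ in all. Hence $\prod_va'_v!/a_v!\le d^{2\ell}e^{|E|}$. By Lemmas~\ref{l:ratio}(b) and~\ref{l:tame}(b),
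\[
N(\av;U,K)\le e^{O(|E|)}p^\ell\exp\big((1+O(\theta)+o(1))pbq\big)N(\av';U,K').
\]

Sum this over $F$ and $w_1,\ldots,w_q$. Each $F'$ arises at most $d^q$ times, since $w_i$ is an $F'$-neighbour of a fixed vertex of $I_i$. The sum of $N(\av';U,K')$ over distinct $F'$ is at most $g(\Pi_0,T_0)$. Dividing by $(n/3)^q$ gives the lemma.
\end{proof}

\subsection{Completing the proof}

It remains to prove Theorem~\ref{t:general}(a). The numbers $g(\Pi_0,T_0)$ sum to $P_0\le4|\T|$. So it suffices to show that $\sum g(\Pi,T)=o(P_0)$, where the sum is over the pairs $(\Pi,T)$ with $|T|>d/2$ that are permitted by Lemmas~\ref{l:rough} and~\ref{l:type}.
\medskip

\no{\em Case 1:} $\kappa_0=\infty$.
\smallskip

Take $Y$ as in Lemma~\ref{l:rough}. By \eqref{sizes}, $|V(T)|=o(d)$ and $|Y|=o(\mu)$. To obtain $T_0$, first delete all defects in $B$. Then go through the vertices of $A\setminus Y$ in order, deleting their defects one at a time, until $d/2$ defects remain. This is possible since $|Y|^2=o(d)$.

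Let $y$ be the vertex at which we stop, and put $Z=V(T)\setminus V(T_0)$ and $z=|Z|$. Every edge of $E$ meets $Z\cup\{y\}$. Also $z\ge1$, since by \eqref{balance} either $B$ contains a defect or $|E|\ge d>\Delta(T)$.

Let $Y_0$ be the set of vertices with $T_0$-degree above $2\eta/p$. It depends only on $T_0$, and it lies in $Y$ because $|Y|=o(1/p)$. So Lemma~\ref{l:restore} applies with $\theta=2\eta$, $q\le z+1$ and $b=|V(T)|=o(d)$.

To bound $\pi$, properly 2-colour a spanning forest of $T$. This yields $Z'\subseteq Z$ with $|Z'|\ge z/2$ such that each vertex of $Z'$ has a $T$-neighbour outside $Z'$. Take $H$ uniformly in $\mathcal H$, and condition on its edges at $V(T)\setminus Z'$. These already ensure that $T_0$ is open, so the remaining graph is uniform subject to its degrees. Outside $V(T)\setminus Z'$, these degrees are all at least $d-|V(T)|$. For $E$ to be open, each vertex of $Z'$ must avoid at least $d-|V(T)|$ specified vertices outside $V(T)$. So $\pi\le e^{-\mu z/3}$ by \eqref{janson}.

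Now fix $\Pi_0$, $T_0$ and $z$. Since $j\le|E|/d\le z+1$, there are $n^{O(z)}$ choices of $\Pi$, $Z$ and $y$. The graph $E$ is determined by the neighbours of the vertices of $Z\cup\{y\}$, which lie in $V(T_0)\cup Z$. So for some constant $C$, the sum of $e^{O(|E|)}p^\ell$ over the choices of $E$ is at most
\[
\big((1+C)^{|Y_0|}(1+Cp)^{|V(T_0)\cup Z|}\big)^{z+1}=e^{o(\mu z)}.
\]
As $\log n=o(\mu)$, we obtain
\[
\sum g(\Pi,T)\le P_0\sum_{z\ge1}e^{-\mu z/3+o(\mu z)}=o(P_0).
\]

\no{\em Case 2:} $\kappa_0<\infty$.
\smallskip

By Lemma~\ref{l:type} and \eqref{balance}, we have $|A|=|B|+1$, and $B$ contains $k$ defects, where $1\le k=o(d)$. The cut has type $r$, where $f_r(\kappa_0)=f(\kappa_0)$. If $r=1$, then $f_1\le f_0$ gives $\kappa_0\ge2$. If $r\ge2$, then $f_r\le f_1$ gives $\kappa_0\ge2r^2/(r-1)\ge8$.

Let $Y$ be the set of $h\le2\log^4n$ heavy vertices, and let $y_1$ have the largest $T$-degree. Call a defect in $A$ {\em removable} if
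\begin{itemize}
\item $r=0$ and it is an isolated edge of $T$; or
\item $r=1$ and it joins $y_1$ to a vertex of $T$-degree 1; or
\item $r\ge2$ and it joins $y_1$ to a vertex outside $Y$.
\end{itemize}
There are $\Omega(d)$ removable defects. Let $E$ consist of the $k$ defects in $B$ and any set $E_A$ of $k$ removable defects. Apply Lemma~\ref{l:restore} with $Y_0=Y\cap A$ and $\theta=o(1)$. In all cases $\ell+q=2k$. If $r=0$ then $q=0$, and otherwise $q=k$ and we may take $b=(1+o(1))d/(2r)$.

We claim that
\begin{equation}\label{gain}
\pi\le\exp\big(-(1+\chi-o(1))\mu k\big),
\end{equation}
where $\chi$ is $1$, $1/2$ or $0$ according as $r=0$, $r=1$ or $r\ge2$.

Choose $\zeta\to0$ with $\zeta\ge1/\log\log n$ and $k=o(\zeta d)$. For $H$ uniformly distributed in $\mathcal H$, consider the following events.
\begin{enumerate}
\item[(i)] Some vertex of $B$ has at least $\zeta d$ neighbours in $V(T_0)$.
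\item[(ii)] Some vertex of $Y\cap B$ has at least $\zeta d$ neighbours that are each adjacent to another vertex of $Y\cap B$.
\end{enumerate}
Given the edges at $Y_0$, the rest of $H$ is uniform for an $o(1)$-tame triple, as in the proof of Lemma~\ref{l:restore}. Put $s=\lfloor\zeta d\rfloor-h$. By Lemma~\ref{l:tame}(a), the probability of (i) or (ii) is at most
\[
n2^d(2p)^s+h\binom ns(4hp^2)^s\le n^{-\zeta d/3}\le e^{-2\mu k}.
\]

Now condition on all edges at $X=V(T_0)\cup(Y\cap B)$. These determine whether (i) or (ii) holds, and we assume that neither does. The remaining graph is uniform subject to its degrees, which are $(1-o(1))d$ outside $X$. If $E$ is open, the remaining graph satisfies the following constraints.

First, the defects inside $B\setminus Y$ are open, and so are those in $E_A$ if $r=0$. They form a graph of maximum degree $o(1/p)$.

Second, consider a defect $yw$ with $y\in Y\cap B$ and $w\notin Y$. The vertex $w$ avoids the $(1-o(1))d$ neighbours of $y$ in $A\setminus X$ that have no other neighbour in $Y\cap B$. Different defects give disjoint sets of holes. We ignore the defects inside $Y\cap B$, of which there are at most $h|Y\cap B|\le2hk(\log n)^2/d=o(k)$.

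Third, if $r=1$, then the end of degree 1 of each edge in $E_A$ avoids the $(1/2-o(1))d$ neighbours of $y_1$ in $B\setminus V(T)$. These holes are distinct from the previous ones.

Each vertex lies in $o(n)$ holes, so \eqref{janson} gives \eqref{gain}.

Combining \eqref{gain} with Lemma~\ref{l:restore}, we have
\[
g(\Pi,T)\le\big(p^2n^{-\lambda_r\kappa_0+o(1)}\big)^kg(\Pi,T_0),
\]
where $\lambda_0=2$, $\lambda_1=1$ and $\lambda_r=3/4$ for $r\ge2$. Each $T$ allows at least $\Omega(d)^k/k!$ choices of $E_A$. Conversely, given $T_0$, there are at most $n^{2k}$ choices of the defects in $B$. There are at most $n^{2k}/k!$ choices of $E_A$ if $r=0$. Otherwise there are $O(n^k/k!)$, since $y_1$ has $T_0$-degree $\Omega(d)$. As $p=n^{-1/2+o(1)}$ and $d=n^{1/2+o(1)}$, the pairs $(\Pi,T)$ with given $r$ and $k$ contribute at most $P_0n^{(e_r+o(1))k}$, where
\[
e_0=\tfrac52-2\kappa_0,\qquad e_1=\tfrac32-\kappa_0,\qquad e_r=\tfrac32-\tfrac34\kappa_0\quad(r\ge2).
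\]
These exponents are negative, because $\kappa_0>5/4$, $\kappa_0\ge2$ and $\kappa_0\ge8$ respectively. Summing over $k\ge1$ and the finitely many possible $r$ gives $o(P_0)$, as required. \qed

\section{Applications}

We now deduce Theorems~\ref{t:threshold}--\ref{t:irregular}.
\medskip

\no{\bf The threshold: proof of Theorem~\ref{t:threshold}}
\smallskip

The value $d=d^*$ corresponds to $\kappa=5/4$. So the second half follows from Theorem~\ref{t:general}(a) by passing to subsequences on which $\kappa$ has a limit. For the first half, we may likewise assume that $d=o(\sqrt n)$ or $d=\Omega(\sqrt n)$.

Suppose that $4\le d=o(\sqrt n)$. Take a uniformly random pairing of $2m$ points, arranged in $n$ groups of size $d$. All simple $d$-regular graphs are equally likely to result. Each possible loop, double edge or triangle is the event that the pairing contains a particular set of at most three pairs. Lu and Sz\'ekely~\cite{LS} proved that such events have a negative dependency graph in which two events are adjacent when the union of their sets of pairs is not a matching.

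Our events have total probability $O(d^3)$. By symmetry, those using a given point have total probability $O(d^2/n)=o(1)$. By the lopsided local lemma, none of them occurs with probability at least $e^{-O(d^3)}=e^{-o(m)}$. On the other hand, at most $(m+d/2)!$ pairings have exactly $d/2$ defects for a given cut. So the probability that some cut has $d/2$ defects is at most
\[
\frac{2^n(m+d/2)!}{(2m-1)!!}\le2^{n-m}(2m+1)^{d/2+1}=e^{-\Omega(m)}.
\]
This settles the case $d=o(\sqrt n)$.

Now suppose that $d=\Omega(\sqrt n)$ and $\kappa\le5/4-\eps'$ for a fixed $\eps'>0$. Classify the pairs counted by $P_0$ according to $\Pi$, $T$ and the set $F$ of edges between $V(T)$ and $B$. A non-empty class has size $N(\av)$, where $\av=d-d_T-d_F$.

Choose distinct $u,v\in A\setminus V(T)$. Choose distinct $u',v'\in B$ with no common neighbour in $F$ and with $a_{u'},a_{v'}\ge d/2$. There are $\Omega(n^4)$ choices in all, since $|V(T)|\le d$ and $d^3=o(n^2)$. Let $\av'$ be obtained by lowering these four entries by 1. By Lemmas~\ref{l:ratio}(a) and~\ref{l:tame}(b),
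\[
N(\av';\{uv,u'v'\},\emptyset)=\Omega\big(p^2e^{-(2+o(1))\mu}N(\av)\big).
\]
Adding $T$, $F$, $uv$ and $u'v'$ to any of these graphs gives a pair counted by $P_1$. Each such pair arises at most $d/2+1$ times. Hence
\[
P_1=\Omega\big(n^4p^2d^{-1}e^{-(2+o(1))\mu}P_0\big)\ge n^{\eps'}P_0 .
\]
By Lemma~\ref{l:lower}, $P_0\ge\Lambda e^{-O(d\log n)}$. So Lemma~\ref{l:cuts} gives $P_0=o(|\T|)$. Every graph with $\tau=d/2$ is counted by $P_0$, and the theorem follows. \qed
\medskip

\no{\bf The phases: proof of Theorem~\ref{t:phases}}
\smallskip

Here $\kappa_0=2c^2$. We have $f_0(x)-f_1(x)=(x-2)/4$, and for $r\ge1$,
\[
f_r(x)-f_{r+1}(x)=\frac{(2r^2-1)x}{4r^2(r+1)^2}-\frac12 .
\]
So $f_r(2c^2)-f_{r+1}(2c^2)$ has the sign of $c-c_r$ for every $r\ge0$. The numbers $c_r$ increase with $r$. Thus for $c\in(c_{r-1},c_r)$ the minimum defining $f(2c^2)$ is attained only at $r$, and Theorem~\ref{t:general} gives the result. \qed
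\medskip

\no{\bf Nearly regular sequences: proof of Theorem~\ref{t:irregular}}
\smallskip

Write $(d_v)$ for the degree sequence, and call $d-d_v$ the {\em shortfall} of $v$. The shortfalls sum to $2d$. Suppose that the two sides of a partition have equal degree sums. They cannot have equal size, for then each would have shortfall $d\equiv1\pmod3$, whereas one of them has shortfall divisible by 3. So their sizes differ by 2, and the larger contains every vertex of positive shortfall. There is at least one such partition, and there are at most $2^{n-2i}$.

Consider also the partitions with $|A|=|B|$ in which each side has $i$ vertices of degree $d-3$ and $B$ has the vertex of degree $d-2$. There are $2^nn^{-O(1)}$ of them, and in each the degree sum of $A$ exceeds that of $B$ by 2. For each, fix one defect $uv$ in $A$, and lower the degrees of $u$ and $v$ by 1.

Partitions of either kind give sequences within distance $O(d)$ of the $d$-regular sequence with two sides of size $n/2$. By Lemma~\ref{l:ratio}(b), their values of $Q$ are positive and agree up to a factor $e^{O(pd)}=e^{o(d)}$. In particular, a bipartite realisation exists. The factors $M!/\prod_va_v!$ agree up to $n^{O(1)}$, so there is a number $N^*$ such that each of these sequences has $N^*e^{o(d)}$ bipartite realisations. Thus $(d_v)$ has at most $2^{n-2i}N^*e^{o(d)}$ bipartite realisations.

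For a partition of the second kind, Lemma~\ref{l:tame}(b) shows that $uv$ is open in a proportion at least $e^{-2\mu}=e^{-o(d)}$ of the graphs. Only a proportion $e^{-\Omega(d^2)}$ fail the expansion property in Lemma~\ref{l:compare}(c). Add $uv$ to a graph in which it is open and that property holds. The result is a triangle-free realisation of $(d_v)$. By expansion and Mantel's theorem, as in Lemma~\ref{l:cuts}, more than two edges leave each non-empty proper subset of its vertices. So it has only one partition with at most one defect. Hence $(d_v)$ has at least $2^nN^*e^{-o(d)}$ triangle-free realisations, and the theorem follows. \qed

\end{document}
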